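\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\title{$L_\infty$-Formality of the Hochschild Complex of\\
Universal Enveloping Algebras: the Quadratic,\\
Nilpotent, Reductive and Special Affine Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

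\begin{document}
\maketitle

\begin{abstract}
We prove that the Hochschild complex of the universal enveloping algebra of a quadratic or nilpotent finite-dimensional complex Lie algebra is $L_\infty$-formal if and only if the Lie algebra is abelian. This removes the hypothesis of Cartan-$3$-regularity from a theorem of Bordemann, Elchinger, Gutt and Makhlouf. For every reductive Lie algebra we give the $L_\infty$-structure on the cohomology in closed form: each basic invariant of degree $d$ contributes one bracket of order $d+1$. Non-formality does not extend to all nonabelian unimodular Lie algebras: for the perfect Lie algebra $\mathfrak{sl}(n)\ltimes\C^n$, $n\geq2$, formality holds exactly when $n\geq3$.
\end{abstract}

\section*{Introduction}

Kontsevich's formality theorem \cite{K03} states that the Hochschild complex of a polynomial algebra, a differential graded Lie algebra for the Gerstenhaber bracket, is $L_\infty$-quasi-isomorphic to its cohomology. Whenever an associative algebra has this property, its deformation theory is determined by the graded Lie algebra structure of its Hochschild cohomology.

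The universal enveloping algebra $\U\g$ of a finite-dimensional Lie algebra $\g$ is a deformation of a polynomial algebra, and one may ask whether formality survives. Bordemann and Makhlouf \cite{BM08} showed that it does for the affine Lie algebra $\mathfrak{gl}(n)\ltimes\C^n$. Elchinger \cite{E14} showed that it does not for the three-dimensional Heisenberg algebra. The most general result known to us is due to Bordemann, Elchinger, Gutt and Makhlouf \cite[Thm.~3.4]{BEGM}: formality fails if $\g$ is \emph{quadratic}, i.e.\ carries a nondegenerate invariant symmetric bilinear form, provided that its Cartan $3$-cocycle is not exact. Such Lie algebras are called \emph{Cartan-$3$-regular}. The proviso holds for nonabelian reductive Lie algebras, but it excludes, for example, all the quadratic Lie algebras $\mathfrak h\ltimes\mathfrak h^*$ with their canonical form. Among reductive Lie algebras, the same authors computed the higher brackets on the cohomology for $\mathfrak{so}(3)$.

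The aim of this paper is to settle the quadratic case completely, to compute the higher brackets for all reductive Lie algebras, and to see how far non-formality extends.

Our first main result is that \emph{for a quadratic Lie algebra, formality holds if and only if the Lie algebra is abelian} (Theorem~\ref{T:quadratic}). The same is true for \emph{nilpotent} Lie algebras. More generally, formality fails as soon as the centre meets the derived ideal nontrivially (Theorem~\ref{T:centre}).

The second main result concerns a \emph{reductive} Lie algebra with basic invariants $p_1,\dots,p_\ell$ of degrees $d_1,\dots,d_\ell$. Its cohomology is $\Lambda(t_1,\dots,t_\ell)\otimes(\Sym\g)^{\g}$, and all the brackets of a minimal model are given by the generating function
\[
 Q(F)=\sum_{k=1}^{\ell}p_k(dF)\,\frac{\partial F}{\partial t_k}
\]
(Theorem~\ref{T:reductive}). Each order $d_k+1$ carries a nontrivial Massey product. In particular a single ternary bracket, as found in \cite{BEGM} for $\mathfrak{so}(3)$, suffices only for sums of copies of $\mathfrak{so}(3)$.

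Quadratic and nilpotent Lie algebras are unimodular, and the affine Lie algebra is not. This suggests that formality might fail for every nonabelian unimodular Lie algebra. Our third main result disproves this, even for perfect Lie algebras: \emph{for $\mathfrak{sl}(n)\ltimes\C^n$ formality holds if $n\geq3$, and fails if $n=2$} (Theorem~\ref{T:saff}). We do not obtain a classification for arbitrary Lie algebras. In particular, we leave open whether formality can hold for a nonabelian solvable unimodular Lie algebra.

As in \cite{BM08,BEGM}, we replace the Hochschild complex by the Chevalley--Eilenberg complex of $\g$ with values in $\Sym\g$. Instead of the characteristic $3$-class of \cite{BEGM}, we use the complex obtained by twisting with a Casimir element, which detects obstructions of every order. This is an instance of the classical principle that formality forces spectral sequences to degenerate; see \cite{Man15} for general criteria of this kind. To compute higher brackets we combine two known tools: the transgression in the Weil algebra, due to Cartan, Chevalley and Koszul, and Th.~Voronov's description of homotopy Poisson brackets and their morphisms by Hamiltonians \cite{V17}.

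Section~\ref{S:formality} fixes the conventions and presents the obstruction. Section~\ref{S:reduction} constructs a small $L_\infty$-model for semidirect sums with a reductive Lie algebra. Section~\ref{S:examples} treats the four classes of Lie algebras in turn. Two appendices collect the standard facts we need on Hamiltonians and on the Weil algebra.

\section{Kontsevich formality}\label{S:formality}

\subsection{Generalities}

The ground field is $\C$, and ungraded Lie algebras are finite-dimensional. We use the Koszul sign rule, and partial derivatives act from the left. For background on $L_\infty$-algebras see \cite{K03,LV12}.

Let $A$ be a graded vector space. An $L_\infty$-structure on $A[1]$ is a coderivation of $\Sym(A[2])$ of degree $1$ and square zero which vanishes on the unit. We shall speak of the $L_\infty$-algebra $A$, and \emph{degrees will always be those of $A$}. The Taylor coefficients of the structure, or brackets, are then graded symmetric maps $Q_m:A^{\otimes m}\to A$ of degree $3-2m$. The Taylor coefficients $\Phi_m$ of an $L_\infty$-morphism have degree $2-2m$. Both are determined by their \emph{generating functions}
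\[
 Q(F)=\sum_{m\geq1}\frac1{m!}Q_m(F,\dots,F),\qquad
 \Phi(F)=\sum_{m\geq1}\frac1{m!}\Phi_m(F,\dots,F),
\]
where $F$ is an element of total degree $2$ of $\mathfrak m\otimes A$, and $\mathfrak m$ is an arbitrary nilpotent graded commutative algebra. We write $dQ_F$ and $d\Phi_F$ for their derivatives at $F$.

A morphism $\Phi:(A,Q)\to(A',Q')$ satisfies $Q'(\Phi(F))=d\Phi_F(Q(F))$. If $Q(F)=0$, then $dQ_F$ is a differential, the \emph{twisted differential}, and differentiating the morphism equation gives
\begin{equation}\label{E:twist}
 dQ'_{\Phi(F)}\circ d\Phi_F=d\Phi_F\circ dQ_F .
\end{equation}

Every $L_\infty$-quasi-isomorphism has a quasi-inverse, which induces the inverse map in cohomology. A \emph{minimal model} of $A$ is a quasi-isomorphic $L_\infty$-algebra with $Q_1=0$. We call $A$ \emph{formal} if it has a minimal model in which $Q_m=0$ for all $m\neq2$. In that case there is a quasi-isomorphism from $A$ to its cohomology, equipped with the induced binary bracket alone, which induces the identity in cohomology.

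Now let $\g$ be a Lie algebra with basis $e_i$ and structure constants $c_{ij}^k$. We write $x_i$ for $e_i$ regarded as an element of $\Sym\g$, the algebra of polynomial functions on $\g^*$, and $\xi^i$ for the dual basis. The Chevalley--Eilenberg complex
\[
 C=\Sym\g\otimes\Lambda\g^*,\qquad |x_i|=0,\quad|\xi^i|=1,
\]
has as differential the derivation
\[
 \delta\xi^k=-\tfrac12\sum_{i,j}c^k_{ij}\xi^i\xi^j,\qquad
 \delta x_j=\sum_{i,k}c^k_{ij}\xi^ix_k .
\]
We denote its cohomology by $H$. With the Schouten bracket, $C[1]$ is a differential graded Lie algebra, whose generating function is
\begin{equation}\label{E:QC}
 Q(F)=\delta F+\sum_i\frac{\partial F}{\partial x_i}\,\frac{\partial F}{\partial\xi^i}.
\end{equation}
Changing the sign of $\delta$ or of the bracket gives an isomorphic structure. The following result builds on \cite{K03,BMP05,BM08}.

\begin{theorem}[{\cite[Thm.~3.1]{BEGM}}]\label{T:comparison}
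The differential graded Lie algebra $C[1]$ is $L_\infty$-quasi-isomorphic to the shifted Hochschild complex of $\U\g$ with values in $\U\g$, equipped with the Gerstenhaber bracket.
\end{theorem}

\noindent All statements about the Hochschild complex of $\U\g$ will therefore be proved for $C$.

\subsection{Casimir elements and an obstruction}

Let $A$ be an $L_\infty$-algebra concentrated in nonnegative degrees, let $f\in A^0$ be a cocycle, and let $u$ be a variable of degree $2$. For degree reasons $Q(uf)=0$, so that $dQ_{uf}$ is a differential on $\C[u]\otimes A$. For a cocycle $g\in A^0$ we define the \emph{order}
\[
 \ord_f(g)=\min\{\,j\geq0 \mid u^jg\text{ is a coboundary for }dQ_{uf}\,\}\in\mathbb N\cup\{\infty\}.
\]
To say that $\ord_f(g)=j$, with $2\leq j<\infty$, is to say that $g$ is a nontrivial Massey product $\langle f,\dots,f,y\rangle$ with $j+1$ entries. We shall use only the definition.

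\begin{lemma}\label{L:order}
\begin{enumerate}
\item If $\Phi$ is a quasi-isomorphism between $L_\infty$-algebras concentrated in nonnegative degrees, then $\ord_{\Phi_1f}(\Phi_1g)=\ord_f(g)$.
\item Suppose that all the brackets of $A$ except $Q_m$ vanish, where $m\geq2$. Then every $g\neq0$ of finite order has order $m-1$ and lies in the image of $Q_m(f,\dots,f,\cdot\,)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} For degree reasons $\Phi(uf)=u\Phi_1f$. By \eqref{E:twist},
\[
 d\Phi_{uf}=\sum_{j\geq0}\frac{u^j}{j!}\,\Phi_{j+1}(f,\dots,f,\cdot\,)
\]
is a $\C[u]$-linear chain map between the twisted complexes. The map $\Phi_{j+1}(f,\dots,f,\cdot\,)$ lowers degrees by $2j$. Hence the sum is finite on each element, and $d\Phi_{uf}(g)=\Phi_1g$. This proves $\ord_{\Phi_1f}(\Phi_1g)\leq\ord_f(g)$. There are no coboundaries in degree $0$, so a quasi-inverse sends $\Phi_1f$ and $\Phi_1g$ back to $f$ and $g$, and gives the opposite inequality.

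\textbf{2.} The twisted differential is $\frac{u^{m-1}}{(m-1)!}Q_m(f,\dots,f,\cdot\,)$. It suffices to compare the coefficients of $u^j$ in an equation $u^jg=dQ_{uf}(y)$.
\end{proof}

For $A=C$, the cocycles of degree $0$ are the \emph{Casimir elements} $f\in(\Sym\g)^\g$, and the twisted differential is the derivation
\[
 \delta_f=\delta+u\,\iota_f,\qquad
 \iota_f=\sum_i\frac{\partial f}{\partial x_i}\frac{\partial}{\partial\xi^i}.
\]
For $\mu\in\g^*$ we regard $df(\mu)$ as an element of $\g$. An element $X\in C^1$ is a linear map $\g\to\Sym\g$, and
\begin{equation}\label{E:iota}
 (\iota_fX)(\mu)=X\big(df(\mu)\big)(\mu).
\end{equation}
Lemma~\ref{L:order} with $m=2$ gives the obstruction we shall use.

\begin{cor}\label{C:obstruction}
Suppose that $C$ is formal, and let $f,g$ be Casimir elements. If $u^jg$ is a $\delta_f$-coboundary for some $j$, then $g=\iota_fX$ for some $1$-cocycle $X:\g\to\Sym\g$.
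\end{cor}

\section{$L_\infty$-Reduction}\label{S:reduction}

We use the notation of Appendices~\ref{A:Ham} and~\ref{A:Weil}. Let $\g=\s\ltimes V$, where $\s$ is reductive and the abelian ideal $V$ is a semisimple $\s$-module. We write $x_a,\xi^a$ for the generators of $C$ belonging to $\s$, and $v_i,\eta^i$ for those belonging to $V$. Put
\[
 \nabla F=\sum_a\frac{\partial F}{\partial x_a}\otimes e_a,\qquad
 \R=(\Sym\g\otimes\Lambda V^*)^{\s}\subset C .
\]
The relative complex $\R$ is stable under the product, the differential and the Schouten bracket. Let $p_1,\dots,p_\ell$ be free homogeneous generators of $(\Sym\s^*)^\s$, of degrees $d_1,\dots,d_\ell$. Let $\Lambda(t)$ be the exterior algebra on generators $t_1,\dots,t_\ell$ of degrees $|t_k|=2d_k-1$.

\begin{theorem}\label{T:reduction}
The generating function
\begin{equation}\label{E:QM}
 Q_\M(F)=\delta F+\sum_i\frac{\partial F}{\partial v_i}\,\frac{\partial F}{\partial\eta^i}
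 +\sum_{k=1}^\ell p_k(\nabla F)\,\frac{\partial F}{\partial t_k}
\end{equation}
defines an $L_\infty$-structure on $\M=\Lambda(t)\otimes\R$. There is an $L_\infty$-quasi-isomorphism $\M\to C$ whose linear term is the algebra morphism extending the inclusion of $\R$ and sending $t_k$ to the transgression $\omega_k\in\Lambda\s^*$ of $p_k$.
\end{theorem}

\begin{proof}
Extend \eqref{E:QC} $\Lambda(t)$-multilinearly to the free algebra $\Lambda(t)\otimes C$. With sums running over a basis of $\g$, its Hamiltonian is
\[
 \Pi=\sum_k(\delta\xi^k)\,\hat\xi_k+\sum_j(\delta x_j)\,\hat x^j+\sum_i\hat x^i\hat\xi_i .
\]
Formula \eqref{E:Poisson} gives
\[
 \{\Pi,\xi^k\}=\hat x^k-\tfrac12\sum_{i,j}c^k_{ij}\xi^i\xi^j,\qquad
 \{\Pi,\hat x^k\}=-\sum_{i,j}c^k_{ij}\xi^i\hat x^j,\qquad
 \{\Pi,\hat t_k\}=0 .
\]
Since $V$ is an ideal, the variables $\xi^a,\hat x^a$ belonging to $\s$ therefore generate a copy of the Weil algebra $W(\s)$, on which $\{\Pi,\cdot\,\}$ is the Weil differential. Take $w_k\in W(\s)$ as in (W2), and put
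\[
 K=\sum_kw_k\,\hat t_k,\qquad \Xi=\{\Pi,K\}=\sum_kp_k(\hat x)\,\hat t_k .
\]
The Hamiltonian $K$ has degree $2$. The variables $\xi^a,\hat x^a,\hat t_k$ Poisson-commute with one another, so $\{K,\Xi\}=0$. Hence by \eqref{E:conj}
\[
 e^{-\overline K}\circ\overline\Pi\circ e^{\overline K}=\overline{\Pi+\Xi}.
\]
Thus $\Pi+\Xi$ defines an $L_\infty$-structure on $\Lambda(t)\otimes C$, and $e^{\overline K}$ is an isomorphism from it to the structure defined by $\Pi$.

If $F$ lies in $\M$, then $\partial F/\partial\xi^a=0$. Moreover $\nabla F$ is $\s$-equivariant, so $p_k(\nabla F)$ is invariant. Hence $\M$ is a subalgebra for $\overline{\Pi+\Xi}$, and the induced structure is \eqref{E:QM}. Setting all $t_k$ equal to $0$ is a strict morphism for $\overline\Pi$. We obtain an $L_\infty$-morphism
\[
 \M\hookrightarrow(\Lambda(t)\otimes C,\overline{\Pi+\Xi})
 \xrightarrow{\ e^{\overline K}\ }(\Lambda(t)\otimes C,\overline\Pi)
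 \xrightarrow{\ t=0\ }C .
\]
The linear term of $e^{\overline K}$ is $\exp\big(\sum_k\omega_k\,\partial/\partial t_k\big)$, which is the substitution $t_k\mapsto t_k+\omega_k$. So the composite has the stated linear term.

That this linear term is a quasi-isomorphism is the theorem of Hochschild and Serre \cite{HS53}; we recall the argument. The complex $N=\Sym\g\otimes\Lambda V^*$ of cochains of $V$ is a sum of finite-dimensional simple $\s$-modules. It splits as $N=\R\oplus N'$, where $N'$ is the sum of the nontrivial ones, and $H(\s,N')=0$. Since $C$ is the total complex of $\Lambda\s^*\otimes N$, the inclusion $\Lambda\s^*\otimes\R\to C$ is a quasi-isomorphism. By (W2), so is the map $\Lambda(t)\to\Lambda\s^*$, $t_k\mapsto\omega_k$.
\end{proof}

\section{Finite-dimensional Lie algebras}\label{S:examples}

If $\g$ is abelian, then $\delta=0$ and $C$ is formal; for the Hochschild complex this is Kontsevich's theorem.

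\subsection{Nilpotent Lie algebras}

\begin{theorem}\label{T:centre}
If $[\g,\g]$ contains a nonzero central element of $\g$, then the Hochschild complex of $\U\g$ is not formal. In particular, for a nilpotent Lie algebra it is formal if and only if the Lie algebra is abelian.
\end{theorem}

\begin{proof}
Let $z$ be such an element; it is a Casimir element. Choose $\zeta\in\g^*$ with $\zeta(z)=1$, and put $\omega=\delta\zeta\in\Lambda^2\g^*$. Then
\[
 \delta_z\zeta=u+\omega .
\]
In particular $\omega$ is a $\delta_z$-cocycle. For $N>\dim\g$ we have $\omega^N=0$, so that $u^N=u^N-(-\omega)^N$ is the product of the coboundary $u+\omega$ and a cocycle. Hence $u^N\cdot1$ is a coboundary.

If $C$ were formal, Corollary~\ref{C:obstruction} would give a $1$-cocycle $X$ with $X(z)=1$. But the right-hand side of the cocycle identity
\[
 X([y,y'])=y\cdot X(y')-y'\cdot X(y)
\]
has no constant term, and $z\in[\g,\g]$. This is a contradiction.

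In a nonabelian nilpotent Lie algebra, the last nonzero term of the lower central series is central and contained in $[\g,\g]$.
\end{proof}

\subsection{Quadratic Lie algebras}

We first prove a second criterion, in which no bilinear form occurs.

\begin{prop}\label{P:Casimir}
Let $f$ be a Casimir element of a Lie algebra $\g$, and let $\mu\in\g^*$. Suppose that $a=df(\mu)$ lies in a semisimple subalgebra of $\g$ and that $\ad_a$ is not nilpotent. Then the Hochschild complex of $\U\g$ is not formal.
\end{prop}

\begin{proof}
Choose $j\geq1$ such that the invariant polynomial $p(y)=\tr(\ad_y^j)$ does not vanish at $a$. Differentiating the equation $\delta f=0$ with respect to $x_k$ gives
\[
 \delta\Big(\frac{\partial f}{\partial x_k}\Big)=-\sum_{i,l}c^k_{il}\,\xi^i\frac{\partial f}{\partial x_l}.
\]
Hence $\xi^k\mapsto\xi^k$, $\hat x^k\mapsto u\,\partial f/\partial x_k$ defines a morphism of differential graded algebras $W(\g)\to(\C[u]\otimes C,\delta_f)$. By (W1), the image $u^jp(df)$ of $p(\hat x)$ is a coboundary.

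Suppose that $C$ is formal. Then $p(df)=\iota_fX$ for a $1$-cocycle $X$, by Corollary~\ref{C:obstruction}. By Whitehead's Lemma the restriction of $X$ to the given semisimple subalgebra is a coboundary, so $X(a)=a\cdot\phi$ for some $\phi\in\Sym\g$. Formula \eqref{E:iota} yields
\[
 p(a)=(a\cdot\phi)(\mu)=\mu\big([a,d\phi(\mu)]\big).
\]
On the other hand, $\mu([y,a])=(y\cdot f)(\mu)=0$ for all $y\in\g$, because $f$ is invariant. Thus $p(a)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:quadratic}
Let $\g$ be a quadratic Lie algebra. The Hochschild complex of $\U\g$ is formal if and only if $\g$ is abelian.
\end{theorem}

\begin{proof}
Suppose that it is formal. The inverse of the invariant form gives a Casimir element $q\in\Sym^2\g$ for which $dq:\g^*\to\g$ is bijective. If $\g$ were not solvable, it would contain a copy of $\mathfrak{sl}(2)$ by Levi's theorem. A nonzero diagonal element of this copy is a value of $dq$ and is not $\ad$-nilpotent, which contradicts Proposition~\ref{P:Casimir}. So $\g$ is solvable.

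By invariance of the form, the centre $\mathfrak z$ of $\g$ is the orthogonal space of $[\g,\g]$. Hence $\dim\mathfrak z+\dim[\g,\g]=\dim\g$. Theorem~\ref{T:centre} gives $\mathfrak z\cap[\g,\g]=\{0\}$, so $\g=\mathfrak z\oplus[\g,\g]$. It follows that $[\g,\g]$ is perfect. Being solvable as well, it is zero.
\end{proof}

\begin{remark}
Proposition~\ref{P:Casimir} also applies to $\mathfrak{so}(n)\ltimes\C^n$ for every $n\geq3$. In terms of the usual generators $J_{ij},P_i$, take the Casimir element
\[
 f=\sum_{i<j<k}(J_{ij}P_k+J_{jk}P_i+J_{ki}P_j)^2-\sum_iP_i^2 .
\]
At the point where $J_{12}=P_3=1$ and the other coordinates vanish, $df=2J_{12}$.
\end{remark}

\subsection{Reductive Lie algebras}

Let $\g\neq\{0\}$ be reductive, and take $\s=\g$ and $V=\{0\}$ in Section~\ref{S:reduction}. As $\g$ is quadratic, we can fix a Casimir element $q\in\Sym^2\g$ such that $dq$ is bijective. The elements $\bar p_k=p_k(dq)$ then freely generate $(\Sym\g)^\g$.

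\begin{theorem}\label{T:reductive}
\begin{enumerate}
\item The space $H=\Lambda(t_1,\dots,t_\ell)\otimes(\Sym\g)^\g$, with
\[
 Q(F)=\sum_{k=1}^\ell p_k(dF)\,\frac{\partial F}{\partial t_k},
\]
is a minimal model of the Hochschild complex of $\U\g$. Here $dF$ is the differential along $\g^*$. The bracket $Q_m$ is nonzero if and only if $m=d_k+1$ for some $k$.
\item We have $\ord_q(\bar p_k)=d_k$ for every $k$.
\item There is a minimal model with only one nonzero bracket if and only if $\g$ is abelian or a direct sum of copies of $\mathfrak{sl}(2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} Here $\R=(\Sym\g)^\g$, so the first two terms of \eqref{E:QM} vanish, and Theorem~\ref{T:reduction} gives the model. Its $k$-th summand is homogeneous of degree $d_k+1$ in $F$, and $Q_{d_k+1}(q,\dots,q,t_k)=d_k!\,\bar p_k\neq0$.

\textbf{2.} By Lemma~\ref{L:order} we may compute in this model, where
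\[
 dQ_{uq}=\sum_ku^{d_k}\bar p_k\,\frac{\partial}{\partial t_k}.
\]
So $u^{d_k}\bar p_k$ is the coboundary of $t_k$. If $u^j\bar p_k$ is a coboundary, then $\bar p_k$ lies in the ideal of $(\Sym\g)^\g$ generated by the $\bar p_i$ with $d_i\leq j$. By algebraic independence this forces $d_k\leq j$.

\textbf{3.} By the first two parts and Lemma~\ref{L:order}, such a model exists if and only if all the $d_k$ are equal. A nonzero centre contributes the degree $1$. Each simple ideal contributes the degree $2$, and also a larger degree unless it is $\mathfrak{sl}(2)$.
\end{proof}

\begin{remark}
For $\mathfrak{sl}(2)\cong\mathfrak{so}(3)$ the generating function is a constant multiple of $q\,(\partial F/\partial q)^2\,\partial F/\partial t$. Up to normalization, its polarization is the ternary bracket of \cite[Thm.~3.7]{BEGM}. For $\mathfrak{gl}(n)$, the Casimir elements are the symmetric polynomials in $y_1,\dots,y_n$, and
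\[
 Q(F)=\sum_{k=1}^n\sum_{i=1}^n\Big(\frac{\partial F}{\partial y_i}\Big)^{k}\frac{\partial F}{\partial t_k}.
\]
For a simple Lie algebra, the highest order of a bracket in our model is the Coxeter number plus one. The orders $\ord_q(\bar p_k)$ are homotopy invariants, but we do not claim that every minimal model has a nonzero bracket of each order $d_k+1$.
\end{remark}

\subsection{Lie algebra of the special affine group of $\C^n$}

Let $n\geq2$, $\s=\mathfrak{sl}(n)$, $V=\C^n$ and $\g=\s\ltimes V$. This Lie algebra is perfect, hence unimodular. The degrees $d_k$ are $2,\dots,n$.

We regard $v=(v_i)$ as a column and $\eta=(\eta^i)$ as a row. Let $Y$ be the traceless matrix whose $(i,j)$ entry is the generator $E_{ij}-\frac1n\delta_{ij}\mathbf 1\in\s\subset\Sym\g$. Then $\R$ consists of the polynomials in $Y,v,\eta$ which are invariant under
\[
 (Y,v,\eta)\mapsto(gYg^{-1},\,gv,\,\eta g^{-1}),\qquad g\in SL(n).
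\]
Put $D=\frac1n\eta v$. On $\R$, the differential $\delta$ agrees with the derivation $Y\mapsto D\mathbf 1-v\eta$, $v\mapsto0$, $\eta\mapsto0$. We shall need the invariants
\begin{gather*}
 \tau_j=\tr Y^j,\qquad
 \gamma_j=\delta\tau_j=j\,(\tau_{j-1}D-\eta Y^{j-1}v)\qquad(2\leq j\leq n),\\
 f=\det(v,Yv,\dots,Y^{n-1}v),
\end{gather*}
where $\tau_1=0$. The invariant $f$ and the use of cyclic vectors below are classical, see \cite{R78}. Set
\[
 \Omega=\C[\tau_2,\dots,\tau_n]\otimes\Lambda(\gamma_2,\dots,\gamma_n),\qquad
 \mathfrak L=\C[f]\otimes\Lambda(D).
\]
Thus $\Omega$ is the polynomial de Rham complex of $\C^{n-1}$, and we call the degree in the $\gamma_j$ the \emph{form degree}. We also use an auxiliary \emph{weight}, equal to $\frac1n$ on $v$, to $-\frac1n$ on $\eta$, and to $0$ on $Y$ and the $t_k$. So $f$ has weight $1$, while $\Omega$ and $D$ have weight $0$.

\begin{lemma}\label{L:R}
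We have $\R[f^{-1}]=\Omega\otimes\C[f,f^{-1}]\otimes\Lambda(D)$ and
\[
 \R=(\Omega\otimes\mathfrak L)\ \oplus\ \Omega^{n-1}f^{-1}D .
\]
In the coordinates $\tau_j,\gamma_j,f,D$, the differential and the Schouten bracket of $\R$ have the Hamiltonian
\[
 \Pi_0=\sum_j\gamma_j\hat\tau_j+\rho\,\hat D,\qquad\text{where }\rho=f\hat f .
\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix $(v,Yv,\dots,Y^{n-1}v)$. The map $(Y,v)\mapsto(M,\tau)$ is an isomorphism from the open set $f\neq0$ onto $GL(n)\times\C^{n-1}$. Indeed, $v$ is the first column of $M$, and $M^{-1}YM$ is the companion matrix determined by $\tau$. On this open set the entries $\eta Y^jv$ of $\eta M$, $0\leq j<n$, can replace the $\eta^i$ as odd coordinates. In the new coordinates $SL(n)$ acts on $M$ alone, by left multiplication. So $\R[f^{-1}]$ is freely generated by the $\tau_j$, $f^{\pm1}$ and the $\eta Y^jv$. The elements $D,\gamma_2,\dots,\gamma_n$ are obtained from the latter by a triangular substitution with nonzero constants on the diagonal. This proves the first formula.

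The part of weight $\geq0$ of $\R[f^{-1}]$ is $\Omega\otimes\mathfrak L$, which consists of polynomials. A nonzero polynomial of weight $\leq-1$ has degree at least $n$ in the $n$ odd variables $\eta^i$. If it is invariant, it therefore has weight exactly $-1$ and lies in $\Omega^{n-1}f^{-1}D$. Conversely, $\gamma_2\cdots\gamma_nf^{-1}D$ is a constant multiple of $\eta^1\cdots\eta^n$, because $\det M=f$. This proves the second formula.

Adding to $Y$ a scalar matrix, or the product of $v$ and a row, changes $M$ by unipotent column operations. Hence $\delta f=0$, and clearly $\delta D=0$. The $\tau_j$ do not involve $v$ or $\eta$, so they are central for the Schouten bracket of $\R$, and so are their coboundaries $\gamma_j$. Finally, for $F$ depending on $f$ and $D$ only, the chain rule and the identity $\sum_iv_i\,\partial f/\partial v_i=nf$ give
\[
 \sum_i\frac{\partial F}{\partial v_i}\frac{\partial F}{\partial\eta^i}
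 =f\,\frac{\partial F}{\partial f}\frac{\partial F}{\partial D}.\qedhere
\]
\end{proof}

The next step is to remove the variables $f$ and $D$ from the higher brackets of $\M=\Lambda(t)\otimes\R$. Let $\mathcal P$ be the Poisson algebra obtained by adjoining the momenta $\hat\tau_j,\hat\gamma_j$ to $\Omega$.

\begin{lemma}\label{L:gauge}
The $L_\infty$-algebra $\M$ of Theorem~\ref{T:reduction} is isomorphic to an $L_\infty$-structure on the same space which is defined by a Hamiltonian
\[
 \Pi_0+\Xi^0,\qquad \Xi^0=\sum_kh^0_k\,\hat t_k,\qquad h_k^0\in\mathcal P .
\]
Here $h^0_k$ is homogeneous of degree $d_k\geq2$ in the momenta, and each of its monomials contains as many factors $\gamma_j$ as factors $\hat\gamma_j$.
\end{lemma}

\begin{proof}
We have $\nabla D=0$. By the chain rule, the structure \eqref{E:QM} has the Hamiltonian $\Pi_0+\Xi$, where
\[
 \Xi=\sum_kh_k\,\hat t_k,\qquad
 h_k=p_k\Big(\sum_j(\nabla\tau_j)\,\hat\tau_j+\sum_j(\nabla\gamma_j)\,\hat\gamma_j+(\nabla f)\,\hat f\Big).
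\]
It satisfies $\{\Pi_0+\Xi,\Pi_0+\Xi\}=0$, because the corresponding multiderivations vanish on $\M$, which contains all the coordinates.

Consider a monomial in the momenta containing $r$ factors $\hat f$ and $s$ factors $\hat\gamma_j$. Its coefficient in $h_k$ is an element of $\R$ of weight $r$ and degree $s$. By Lemma~\ref{L:R} it lies in $f^r\,\Omega\otimes\Lambda(D)$. Hence
\[
 h_k\in\mathcal P\otimes\mathcal E,\qquad \mathcal E=\C[\rho]\otimes\Lambda(D).
\]
Let $h^0_k\in\mathcal P$ be obtained from $h_k$ by setting $\rho=D=0$. It has the stated homogeneity properties.

\emph{Step 1: a gauge transformation.} We use the standard argument for acyclic ideals, cf.\ \cite{GM88}. The subalgebra $\mathcal E$ is Poisson-central in $\mathcal P\otimes\mathcal E$. The differential $\{\Pi_0,\cdot\,\}$ preserves both $\mathcal P$ and $\mathcal E$, and $\{\Pi_0,D\}=\rho$, $\{\Pi_0,\rho\}=0$. So the ideal $\mathcal E^+\subset\mathcal E$ generated by $\rho$ and $D$ is acyclic. Let $\Lambda^+(\hat t)$ be the augmentation ideal of the exterior algebra on the $\hat t_k$. Then
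\[
 \mathfrak N=\Lambda^+(\hat t)\otimes\mathcal P\otimes\mathcal E
\]
is a nilpotent differential graded Lie algebra, and $\mathfrak N^+=\Lambda^+(\hat t)\otimes\mathcal P\otimes\mathcal E^+$ is an acyclic ideal of it. Setting $\rho=D=0$ is an endomorphism of $\mathfrak N$. Thus $\Xi$ and $\Xi^0$ both satisfy the Maurer--Cartan equation $\{\Pi_0,\Xi\}+\frac12\{\Xi,\Xi\}=0$, and $\Xi-\Xi^0\in\mathfrak N^+$.

Let $\Xi'$ be any Maurer--Cartan element such that $\Xi'-\Xi^0$ lies in $\mathfrak N^+$ and has order at least $j$ in the $\hat t_k$. Let $Z$ be the component of order $j$ of this difference. Subtracting the two Maurer--Cartan equations gives $\{\Pi_0,Z\}=0$. So $Z=\{\Pi_0,\Theta\}$ for some $\Theta\in\mathfrak N^+$ of degree $2$ and of order $j$. Then
\[
 e^{\{\Theta,\cdot\,\}}(\Pi_0+\Xi')=\Pi_0+\Xi'',
\]
where $\Xi''-\Xi^0$ lies in $\mathfrak N^+$ and has order at least $j+1$. After $n-1$ such steps, $\Xi$ has been transformed into $\Xi^0$. By \eqref{E:conj}, the two Hamiltonians define isomorphic $L_\infty$-structures on $\M[f^{-1}]$.

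\emph{Step 2: no poles appear.} It remains to show that the Taylor coefficients of $\overline\Theta$ preserve $\M$, for every monomial $\Theta\in\mathfrak N^+$. Apply one of them to elements of $\M$ which are homogeneous for the weight. Each argument is differentiated once, by one of the operators
\[
 \frac{\partial}{\partial\tau_j},\qquad\frac{\partial}{\partial\gamma_j},\qquad
 \frac{\partial}{\partial t_k},\qquad f\frac{\partial}{\partial f},
\]
and the results are multiplied together and by a coefficient from $\Omega\otimes\Lambda(D)$. These operators preserve the weight, and none of them removes a factor $D$. If the total weight of the arguments is nonnegative, the value lies in $\M$.

Otherwise some argument $F$ has weight $-1$, and is therefore divisible by $\gamma_2\cdots\gamma_nD$. Since $D^2=0$, the value vanishes if a second argument has weight $-1$, or if $\Theta$ contains $D$. In the remaining case $\Theta$ contains $\rho$, and all the other arguments have weight $0$. They are killed by $f\,\partial/\partial f$, so in a nonzero term this operator must be the one acting on $F$. The value then has weight $-1$ and is divisible by $\gamma_2\cdots\gamma_nD$. By Lemma~\ref{L:R} it lies in $\M$.
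\end{proof}

\begin{theorem}\label{T:saff}
Let $\g=\mathfrak{sl}(n)\ltimes\C^n$. The Hochschild complex of $\U\g$ is formal if $n\geq3$, and it is not formal if $n=2$.
\end{theorem}

\begin{proof}
\textbf{1.} Let $n\geq3$, and give $\M$ the structure of Lemma~\ref{L:gauge}. Choose a complement $U'$ to the closed forms in $\Omega^{n-2}$, and put $U=U'\oplus\Omega^{n-1}$. By the Poincar\'e Lemma, $U$ is an acyclic subcomplex, and the inclusion $\C\oplus U\to\Omega$ is a quasi-isomorphism. Since $n-2\geq1$, we have
\begin{equation}\label{E:U}
 \Omega^{\geq n-2}\cdot\Omega^{\geq n-2}\subset\Omega^{n-1},\qquad
 \Omega^{\geq n-2}\cdot\Omega^{n-1}=\{0\}.
\end{equation}
Consider the subspace $\M'=\mathfrak A\oplus\mathfrak B\oplus\mathfrak J$ of $\M$, where
\[
 \mathfrak A=\Lambda(t)\otimes\mathfrak L,\qquad
 \mathfrak B=\Lambda(t)\otimes\Omega^{n-1}f^{-1}D,\qquad
 \mathfrak J=\Lambda(t)\otimes U\otimes\mathfrak L .
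\]
The differential vanishes on $\mathfrak A$ and $\mathfrak B$, and $\mathfrak J$ is an acyclic subcomplex. The inclusion $\M'\to\M$ is a quasi-isomorphism of complexes.

The binary bracket has the Hamiltonian $\rho\hat D$, so it is bilinear over $\Lambda(t)\otimes\Omega$. Using \eqref{E:U} we get
\begin{gather*}
 Q_2(\mathfrak A,\mathfrak A)\subset\mathfrak A,\qquad
 Q_2(\mathfrak A,\mathfrak B)\subset\mathfrak B\oplus\mathfrak J,\\
 Q_2(\mathfrak A\oplus\mathfrak J,\mathfrak J)\subset\mathfrak J,\qquad
 Q_2(\mathfrak B\oplus\mathfrak J,\mathfrak B)=\{0\}.
\end{gather*}

The brackets $Q_m$ with $m\geq3$ come from $\Xi^0$. By Lemma~\ref{L:gauge}, they add form degrees, and they differentiate at least two of their arguments with respect to a variable $\tau_j$ or $\gamma_j$. Such a bracket of elements of $\mathfrak A$, $\mathfrak B$ and $\mathfrak J$ therefore vanishes unless at least two arguments lie in $\mathfrak B$ or $\mathfrak J$. If one of these lies in $\mathfrak B$, the form degree of the value is at least $2n-3>n-1$, so the value is zero. Otherwise the value has nonnegative weight and form degree at least $2n-4\geq n-1$, so it lies in $\mathfrak J$.

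Thus $\M'$ is an $L_\infty$-subalgebra, $\mathfrak J$ is an ideal of it, and all the brackets of $\M'/\mathfrak J$ vanish except the binary one. The quasi-isomorphisms
\[
 C\longleftarrow\M\longleftarrow\M'\longrightarrow\M'/\mathfrak J
\]
show that $C$ is formal.

\textbf{2.} Let $n=2$. Write $\tau=\tau_2$ and $\gamma=\gamma_2$, and put $a=\gamma f^{-1}D$ and $b=fD$. The only generator of $\Lambda(t)$ has degree $3$. By Theorem~\ref{T:reduction} and Lemma~\ref{L:R},
\[
 H^1=\C[f]\,D,\qquad H^2=\C[\tau]\,a,
\]
and we may compute in the differential graded Lie subalgebra $\R$ of $C$. There $Q_2(a,a)=0$, and
\[
 \lambda:=Q_2(a,\cdot\,)=-a\frac{\partial}{\partial D}-\gamma\frac{\partial}{\partial f}.
\]
In particular $\lambda(b)=-2\,\delta(\tau D)$ and $\lambda(\tau D)=-\tau a$. If $\varepsilon$ is a variable of degree $0$ with $\varepsilon^3=0$, then $Q(\varepsilon a)=0$ and
\[
 dQ_{\varepsilon a}(b+2\varepsilon\tau D)=(\delta+\varepsilon\lambda)(b+2\varepsilon\tau D)=-2\varepsilon^2\tau a .
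\]

Suppose that $C$ is formal, and let $\Phi:C\to H$ be a formality map inducing the identity. Write $\Phi(\varepsilon a)=\varepsilon a+\varepsilon^2a'$ with $a'\in H^2$. Modulo $\varepsilon^2$, write $d\Phi_{\varepsilon a}(b+2\varepsilon\tau D)=b+\varepsilon b'$ with $b'\in H^1$. The coefficient of $\varepsilon^2$ in \eqref{E:twist} gives the equation
\[
 -2\tau a=Q_2(a,b')+Q_2(a',b)\qquad\text{in }H^2 .
\]
The bracket preserves the weight, and $H^2$ is concentrated in weight $-1$. So the last term, which has weight $0$, vanishes. Likewise only the component of $b'$ in $\C D$ contributes to the first term, which is therefore a constant multiple of $a$. As $\tau a\notin\C a$, this is a contradiction.
\end{proof}

\appendix

\section{Hamiltonians}\label{A:Ham}

The following formalism can be found in \cite{V17}. Let $A$ be the free graded commutative algebra on finitely many generators $z^a$, possibly with a generator of degree $0$ inverted. Adjoin to each generator a \emph{momentum} $\hat z_a$ of degree $2-|z^a|$. (The momentum of $x_i$ is written $\hat x^i$.) The resulting algebra carries the canonical Poisson bracket of degree $-2$,
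\begin{equation}\label{E:Poisson}
 \{\Xi,\Xi'\}=\sum_a\Big(\Xi^{a}\,\frac{\partial\Xi'}{\partial z^a}
 -(-1)^{|\Xi||\Xi'|}\,\Xi'^{a}\,\frac{\partial\Xi}{\partial z^a}\Big),
\end{equation}
where $\Xi^a$ denotes the right derivative of $\Xi$ with respect to $\hat z_a$.

A \emph{Hamiltonian} is an element $\Xi$ of the ideal generated by the momenta. It defines a coderivation $\overline\Xi$ of $\Sym(A[2])$, of degree $|\Xi|-2$, with generating function
\[
 F\mapsto\Xi\big(z,\partial F/\partial z\big).
\]
Its Taylor coefficients are obtained by letting the momenta $\hat z_a$ in each monomial act as $\partial/\partial z^a$ on distinct arguments. In this way Hamiltonians correspond bijectively to finite sums of graded symmetric multiderivations of $A$.

\begin{lemma}
For all Hamiltonians $\Xi,\Xi'$ we have $[\overline\Xi,\overline{\Xi'}]=\overline{\{\Xi,\Xi'\}}$.
\end{lemma}

\begin{proof}
After multiplying by odd parameters we may assume that $\Xi$ and $\Xi'$ are even. By the chain rule, the projection of $\overline\Xi\circ\overline{\Xi'}$ to $A[2]$ has the generating function
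\[
 \sum_a\Xi^a\,\frac{\partial}{\partial z^a}\Big(\Xi'\big(z,\partial F/\partial z\big)\Big)
 =\sum_a\Xi^a\,\frac{\partial\Xi'}{\partial z^a}
 +\sum_{a,b}\Xi'^b\,\Xi^a\,\frac{\partial}{\partial z^a}\frac{\partial F}{\partial z^b},
\]
where all momenta are evaluated at $\partial F/\partial z$. The last sum is symmetric in $\Xi$ and $\Xi'$, and cancels in the commutator.
\end{proof}

Suppose that the generators include odd variables $t_k$. Let $\Theta$ be a Hamiltonian of degree $2$ which does not involve the $t_k$, and each of whose monomials contains some $\hat t_k$. Then $\overline\Theta$ lowers the total number of factors $t_k$. It is thus locally nilpotent, and $e^{\overline\Theta}$ is a coalgebra automorphism. If $\Xi$ does not involve the $t_k$ either, then the series $e^{\{\Theta,\cdot\,\}}\Xi$ is finite, since the $\hat t_k$ are odd. The Lemma gives
\begin{equation}\label{E:conj}
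 e^{\overline\Theta}\circ\overline\Xi\circ e^{-\overline\Theta}
 =\overline{e^{\{\Theta,\cdot\,\}}\Xi}.
\end{equation}

\section{The Weil algebra}\label{A:Weil}

The Weil algebra $W(\g)$ of a Lie algebra $\g$ is the free graded commutative algebra on generators $\xi^k$ of degree $1$ and $\hat x^k$ of degree $2$, with the differential
\[
 d\xi^k=\hat x^k-\tfrac12\sum_{i,j}c^k_{ij}\xi^i\xi^j,\qquad
 d\hat x^k=-\sum_{i,j}c^k_{ij}\xi^i\hat x^j .
\]
We use the following classical theorems, see \cite{GHV76} or \cite{Mei13}.

\begin{description}
\item[(W1)] The cohomology of $W(\g)$ vanishes in positive degrees. If $p$ is an invariant polynomial on $\g$ without constant term, then $p(\hat x)$ is a cocycle, and hence a coboundary.
\item[(W2)] If $\s$ is reductive, then $(\Sym\s^*)^\s$ is a polynomial algebra. Let $p_1,\dots,p_\ell$ be free homogeneous generators, of degrees $d_k$. There are invariant elements $w_k\in W(\s)$ of degree $2d_k-1$ with $dw_k=p_k(\hat x)$. The \emph{transgressions} $\omega_k=w_k|_{\hat x=0}\in\Lambda\s^*$ are cocycles, and $H(\s,\C)$ is the exterior algebra on their classes.
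\end{description}

\begin{thebibliography}{BEGM}

\bibitem[BEGM]{BEGM} M.~Bordemann, O.~Elchinger, S.~Gutt, A.~Makhlouf, \emph{$L_\infty$-Formality check for the Hochschild complex of certain universal enveloping algebras}, arXiv:1807.03086.

\bibitem[BM08]{BM08} M.~Bordemann, A.~Makhlouf, \emph{Formality and deformations of universal enveloping algebras}, Internat. J. Theoret. Phys. \textbf{47} (2008), 311--332.

\bibitem[BMP05]{BMP05} M.~Bordemann, A.~Makhlouf, T.~Petit, \emph{D\'eformation par quantification et rigidit\'e des alg\`ebres enveloppantes}, J. Algebra \textbf{285} (2005), 623--648.

\bibitem[E14]{E14} O.~Elchinger, \emph{Study of formality for the Heisenberg algebra}, arXiv:1409.0175.

\bibitem[GM88]{GM88} W.~Goldman, J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

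\bibitem[GHV76]{GHV76} W.~Greub, S.~Halperin, R.~Vanstone, \emph{Connections, Curvature, and Cohomology, Vol.~III}, Academic Press, 1976.

\bibitem[HS53]{HS53} G.~Hochschild, J.-P.~Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. \textbf{57} (1953), 591--603.

\bibitem[K03]{K03} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem[LV12]{LV12} J.-L.~Loday, B.~Vallette, \emph{Algebraic Operads}, Springer, 2012.

\bibitem[Man15]{Man15} M.~Manetti, \emph{On some formality criteria for DG-Lie algebras}, J. Algebra \textbf{438} (2015), 90--118; arXiv:1310.3048.

\bibitem[Mei13]{Mei13} E.~Meinrenken, \emph{Clifford Algebras and Lie Theory}, Springer, 2013.

\bibitem[R78]{R78} M.~Ra\"{\i}s, \emph{La repr\'esentation coadjointe du groupe affine}, Ann. Inst. Fourier \textbf{28} (1978), 207--237.

\bibitem[V17]{V17} Th.~Voronov, \emph{``Nonlinear pullbacks'' of functions and $L_\infty$-morphisms for homotopy Poisson structures}, J. Geom. Phys. \textbf{111} (2017), 94--110; arXiv:1409.6475.

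\end{thebibliography}

\end{document}
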